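\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\np}{\textup{NP}}
\renewcommand{\vec}{\bm}

\title{Integer Linear-Exponential Programming in NP\\ by Cutting and Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chistikov, Mansutti and Starchak that integer linear programming remains in \np{} when exponential terms $k^x$ and remainder terms $(x \bmod k^y)$ are allowed. The variables range over $\Z$, and the base $k$ is part of the input, in binary.

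The proof eliminates no quantifiers. We cut all numbers into blocks of digits and guess the carries, after which each block has a linear system of its own. A certificate consists of a small solution, a direction and a modulus for each block. Moving along these directions, one block at a time, produces a solution of the whole system.
\end{abstract}

\section{Introduction}

Integer linear programming is in \np{} because a solvable system of linear inequalities has a solution with polynomially many bits~\cite{GS78}. This property fails once exponentiation is allowed: $n$ constraints of the form $y=2^x$ can force a variable to equal a tower of exponentials of height~$n$.

Let $k\ge 1$ be an integer. A \emph{linear-exponential system} in base $k$ is a conjunction of constraints $\tau=0$, $\tau\le 0$ and $\tau<0$, where each term $\tau$ has the form
\[
 \sum\nolimits_{i}\Big(a_i\cdot x_i+b_i\cdot k^{x_i}+\sum\nolimits_{j} c_{i,j}\cdot(x_i \bmod k^{x_j})\Big)+d
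\]
with integers $a_i,b_i,c_{i,j},d$. Exponents may be negative. Terms are therefore evaluated over the rationals, with $(x \bmod p)=x-p\lfloor x/p\rfloor$. Chistikov, Mansutti and Starchak proved that huge solutions do not raise the complexity of the problem.

\begin{theorem}[\cite{CMS24}]\label{thm:main}
The following problem is in \np: given $k\ge1$ and a linear-exponential system in base~$k$, with all numbers in binary, decide whether the system has a solution over~$\Z$.
\end{theorem}

They also derived a consequence for \emph{B\"uchi--Semenov arithmetic}, the theory of the structure $(\N,0,1,+,2^{(\cdot)},V_2,\le)$. Here $V_2(x,y)$ says that $x\ne0$ and that $y$ is the greatest power of two dividing~$x$.

\begin{theorem}[\cite{CMS24}]\label{thm:logic}
Satisfiability of existential formulae of B\"uchi--Semenov arithmetic is in \np.
\end{theorem}

Our contribution is a simpler proof. The argument of~\cite{CMS24} removes the exponentiated variables one by one, using three nested procedures and a non-deterministic variant of Bareiss' elimination. It must then follow five parameters of the system through all the rounds, and bound an iteration of least common multiples and totients. We instead transform the system once and read a certificate off a solution. Negative exponents and composite bases need no separate treatment. The only tools are Cramer's rule, Carath\'eodory's theorem for cones, and Euler's theorem.

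\paragraph{A look ahead.}
Section~\ref{sec:related} describes earlier work and the ideas we take from it. Sections~\ref{sec:prelim} and~\ref{sec:linear} collect classical facts. Section~\ref{sec:overview} defines \emph{decoupled systems} and their certificates. The core of the proof is Section~\ref{sec:walk}, which shows that certificates characterise solvability; Section~\ref{sec:complexity} checks that they are short and easy to verify. Section~\ref{sec:wrap} reduces linear-exponential systems to decoupled ones and concludes both theorems.

\section{Earlier procedures for B\"uchi and Semenov arithmetic}\label{sec:related}

\emph{B\"uchi arithmetic} has the predicate $V_2$ but no exponentiation. Gu\'epin, Haase and Worrell~\cite{GHW19} placed its existential fragment in \np{} by studying paths in the automaton of a system of linear equations~\cite{WB00}. The states of this automaton are carries. Our cutting of numbers at distinguished positions, with a guessed carry at each cut, follows their approach.

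\emph{Semenov arithmetic} has exponentiation but not $V_2$. It is decidable~\cite{Sem84}, and its existential fragment was shown to be in non-deterministic exponential time in~\cite{BCM23}. Ordering the exponents, and treating small and large gaps between them differently, are standard steps in this line of work.

For existential \emph{B\"uchi--Semenov arithmetic}, Draghici, Haase and Manea~\cite{DHM24} gave an exponential-space procedure that also allows regular predicates. They replace an equality between two counters by an inequality and a congruence, and restore it by iterating a loop. Lemma~\ref{lem:sound} below is an arithmetic version of this idea. The \np{} bound of~\cite{CMS24} also splits numbers at powers of the base, and it uses iterated totients to control residues, as we do. Its method, quantifier elimination, was developed further by Starchak~\cite{Sta25}. Hitarth, Mansutti and Shabadi~\cite{HMS25} built on it to represent optimal solutions by straight-line programs, which gives another kind of \np{} certificate.

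To our knowledge, the new ingredients here are the decoupled form and the argument of Lemma~\ref{lem:complete}, which shrinks all blocks of a solution at once. None of the results mentioned in this section is used in the proof.

\section{Preliminaries}\label{sec:prelim}

The set $\N$ contains $0$. We write $[a,b]$ for $\{a,a+1,\dots,b\}$, $\log$ for the binary logarithm, and $\Phi$ for Euler's totient function. Vectors are compared entrywise. \textbf{From now on $k\ge2$}; for $k=1$ all powers and remainders are constants, and after substituting them the base can be changed to~$2$.

\paragraph{Totients.} We use two facts, for integers $a,b\ge1$ and $g\in\N$:
\begin{align}
 a\mid b &\ \implies\ \Phi(a)\mid\Phi(b), \label{eq:phi}\\
 g\ge\log a &\ \implies\ k^{g+\Phi(a)}\equiv k^{g}\pmod a. \label{eq:euler}
\end{align}
The first follows from the product formula for $\Phi$. The second is checked modulo each prime power $\pi^j$ dividing $a$. If $\pi\mid k$, both sides vanish, as $g\ge j$. Otherwise Euler's theorem and~\eqref{eq:phi} apply.

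\paragraph{Counting with a threshold.}
Let $M\ge1$. For $a,b\in\N$, write
\[
 a\approx_M b \quad\text{if}\quad a=b, \ \text{ or }\ a,b\ge M \text{ and } a\equiv b \pmod M .
\]
This is an equivalence relation, and each class has an element smaller than $2M$. If $a\approx_M b$, then $a+c\approx_M b+c$ and $ac\approx_M bc$ for all $c\in\N$. Hence \emph{polynomials with coefficients in $\N$ preserve~$\approx_M$}.

\section{Systems of linear equations over $\N$}\label{sec:linear}

All we need from integer programming is the following textbook lemma; see~\cite{GS78,Sch86}.

\begin{lemma}\label{lem:linear}
Let $A\vec z=\vec d$ be a system in $n\ge1$ variables, whose coefficients and constants are integers of absolute value at most $\alpha\ge1$. Let $D=(n+1)!\,\alpha^n$. Every solution $\vec z\in\N^n$ can be written as
\[
 \vec z=\vec b+\mu_1\vec v_1+\dots+\mu_n\vec v_n,
\]
where $\mu_j\in\N$, \ $\vec b,\vec v_j\in[0,D]^n$, \ $A\vec b=\vec d$ and $A\vec v_j=\vec 0$.
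\end{lemma}

\begin{proof}
The cone $\{(\vec y,\sigma)\in\R_{\ge0}^{n+1}: A\vec y=\sigma\vec d\}$ is generated by its extreme rays. On each such ray, $n$ linearly independent defining constraints are tight. By Cramer's rule, the ray is spanned by an integer vector with entries in $[0,n!\,\alpha^n]$. By Carath\'eodory's theorem, $n+1$ of these vectors suffice to write $(\vec z,1)=\sum_{j=1}^{n+1}\nu_j\,(\vec v_j,\sigma_j)$ with real $\nu_j\ge0$.

Let $J=\{j:\sigma_j=0\}$. The last coordinate shows that $|J|\le n$, and that $\nu_j\le1$ for $j\notin J$. Put $\mu_j=\lfloor\nu_j\rfloor$ for $j\in J$, and $\vec b=\vec z-\sum_{j\in J}\mu_j\vec v_j$. This integer vector is a combination of $\vec v_1,\dots,\vec v_{n+1}$ with coefficients between $0$ and $1$, so it lies in $[0,D]^n$. Keep the $\vec v_j$ with $j\in J$, and pad the list with zero vectors.
\end{proof}

\section{Solving decoupled systems: an overview}\label{sec:overview}

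\paragraph{Decoupled systems.}
Take $m\ge1$ disjoint \emph{blocks} $\vec z_1,\dots,\vec z_m$ of $n$ variables each, all ranging over $\N$. Write $\vec z=(\vec z_1,\dots,\vec z_m)$, and let $q_i$ be the first variable of $\vec z_i$. A \emph{decoupled system} has the form
\begin{equation}\label{eq:decoupled}
 A_i\vec z_i=\vec d_i \quad\text{and}\quad q_i=k^{P_i(\vec z)} \qquad\text{for all } i\in[1,m].
\end{equation}
Here $A_i$ and $\vec d_i$ are integral, and $P_i$ is a multilinear polynomial with coefficients in $\N$, given as a list of monomials. Thus each block has a single exponential constraint, and the blocks interact only through the exponents. Each $P_i$ may mention variables of all the blocks.

\paragraph{Certificates.}
We look for a solution in which each block lies on a half-line $\vec a_i+t_i\vec w_i$, and in which $t_1,\dots,t_m$ can be determined one after another. A \emph{certificate} consists of a renumbering of the blocks, an index $s\in[0,m]$, vectors $\vec a_i,\vec w_i\in\N^n$ for $i\in[1,m]$, and positive integers $\lambda_0,\dots,\lambda_m$. Let $r_i$ and $h_i$ be the first entries of $\vec a_i$ and $\vec w_i$, respectively, and put
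\[
 Q_i(t_1,\dots,t_m)=P_i(\vec a_1+t_1\vec w_1,\dots,\vec a_m+t_m\vec w_m),\qquad g_i=Q_i(0,\dots,0).
\]
We require the following for every $i\in[1,m]$.
\begin{description}
 \item[(C1)] $A_i\vec a_i=\vec d_i$, \ $A_i\vec w_i=\vec 0$, \ and $\lambda_i\mid\lambda_{i-1}$.
 \item[(C2)] The polynomial $Q_i$ does not depend on $t_i,\dots,t_m$.
 \item[(C3)] If $i\le s$, then $r_i=k^{g_i}$.
 \item[(C4)] If $i>s$, then $h_i\ge1$, \ $r_i\le k^{g_i}$, \ and \
 $r_i\equiv k^{g_i}\equiv k^{g_i+\lambda_{i-1}} \pmod{h_i\lambda_i}$.
\end{description}
So the first $s$ blocks already satisfy their exponential constraints. In each of the others, the value $r_i$ of $q_i$ may be too small, but it has the right residue.

\begin{example}
Let the blocks be $(q_1,u_1)$ and $(q_2,u_2)$, with constraints
\[
 q_1=3u_1+1,\quad q_1=2^{10^6},\qquad q_2=7u_2+4,\quad q_2=2^{u_1}.
\]
Take $s=0$, $\vec a_1=(7,2)$, $\vec w_1=(3,1)$, $\vec a_2=(4,0)$, $\vec w_2=(7,1)$ and $(\lambda_0,\lambda_1,\lambda_2)=(6,3,1)$. Then $Q_1=10^6$ and $Q_2=2+t_1$. The congruences in (C4) read $7\equiv2^{10^6}\equiv 2^{10^6+6}\pmod 9$ and $4\equiv2^2\equiv2^5\pmod7$, and both hold.
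\end{example}

\section{Certificates: a walkthrough}\label{sec:walk}

\subsection{Pumping: from a certificate to a solution}

\begin{lemma}\label{lem:sound}
A decoupled system that has a certificate has a solution.
\end{lemma}

\begin{proof}
By (C1), the vectors $\vec z_i=\vec a_i+t_i\vec w_i$ satisfy the linear equations for all $t_i\in\N$. By (C2), it remains to choose $t_1,\dots,t_m$, in this order, so that
\[
 r_i+t_ih_i=k^{G},\qquad\text{where } G=Q_i(t_1,\dots,t_{i-1},0,\dots,0).
\]
We will ensure that $t_i\in\lambda_i\N$. For $i\le s$ take $t_i=0$, which works by (C3).

Let $i>s$. By (C1), all of $t_1,\dots,t_{i-1}$ are multiples of $\lambda_{i-1}$. Since $Q_i$ has coefficients in $\N$ and constant term $g_i$, we have $G\in g_i+\lambda_{i-1}\N$. Condition (C4) now gives $k^G\ge r_i$ and $k^G\equiv r_i\pmod{h_i\lambda_i}$. Hence $t_i=(k^G-r_i)/h_i$ belongs to $\lambda_i\N$, as required.
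\end{proof}

\subsection{Shrinking: from a solution to a small certificate}

Let $\alpha\ge1$ bound the absolute values of the entries of all $A_i$ and $\vec d_i$. Define
\[
 D=(n+1)!\,\alpha^n,\qquad B=2nD^{m^2},\qquad T=4+2\lceil\log B\rceil .
\]
If $G\ge T$, then $2^{G/2}>B$ and $2^{G/2}\ge G$. Therefore
\begin{equation}\label{eq:growth}
 k^G>B\cdot G\qquad\text{for all } G\ge T .
\end{equation}

\begin{lemma}\label{lem:complete}
A decoupled system that has a solution has a certificate in which all $\lambda_i$, and all entries of the $\vec a_i$ and $\vec w_i$, are at most $k^TB^3$.
\end{lemma}

\begin{proof}
Let $\vec z^*$ be a solution and let $G_i=P_i(\vec z^*)$, so that the first entry of $\vec z_i^*$ is $k^{G_i}$. Renumber the blocks so that $G_1\le\dots\le G_m$, and let $s$ be the number of indices $i$ with $G_i<T$. By Lemma~\ref{lem:linear}, write
\[
 \vec z_i^*=\vec b_i+\sum\nolimits_{j=1}^n\mu_{i,j}\,\vec v_{i,j}\qquad\text{for all } i\in[1,m].
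\]

\emph{The directions.} For $i\le s$, put $\vec w_i=\vec0$. For $i>s$, some $\vec v_{i,j}$ has a positive first entry and a multiplier $\mu_{i,j}>G_i$. Indeed, otherwise $k^{G_i}\le D+nDG_i\le BG_i$, contradicting~\eqref{eq:growth}. Let $\vec w_i$ be this vector, so that $1\le h_i\le D$. In both cases,
\begin{equation}\label{eq:ray}
 \vec z_i^*\ \ge\ (G_i+1)\cdot\vec w_i .
\end{equation}

\emph{The moduli.} Put $H=h_{s+1}\cdots h_m\le D^m$, where the empty product is $1$. Define
\[
 \lambda_m=1,\qquad \lambda_{i-1}=\Phi(H\lambda_i)\quad\text{for } i=m,\dots,1 .
\]
As $\lambda_m\mid\lambda_{m-1}$, downward induction using~\eqref{eq:phi} gives $\lambda_i\mid\lambda_{i-1}$ for all $i\in[1,m]$. Moreover $\lambda_i\le H^{m-i}$, so $\lambda_{i-1}\le H\lambda_i\le H^m\le B$ for these $i$. Let $M=k^TH\lambda_0$. Then $T\le M\le k^TB^2$, and $M$ is a multiple of every $H\lambda_i$.

\emph{The base points.} Let $\mu'_{i,j}$ be the least natural number with $\mu'_{i,j}\approx_M\mu_{i,j}$, and put
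\[
 \vec a_i=\vec b_i+\sum\nolimits_{j=1}^n\mu'_{i,j}\,\vec v_{i,j}.
\]
Then $\vec a_i\le\vec z_i^*$, and the entries of $\vec a_i$ are at most $2nDM\le BM\le k^TB^3$. Since polynomials with coefficients in $\N$ preserve $\approx_M$,
\begin{equation}\label{eq:approx}
 r_i\approx_M k^{G_i}\qquad\text{and}\qquad g_i\approx_M G_i .
\end{equation}
The size bounds and (C1) hold by construction. We check the other conditions.

\smallskip
\emph{Condition (C2).} Let $j\ge i$, and consider a monomial of $P_i$. If it vanishes at $\vec z^*$, then one of its variables is zero in $\vec z^*$. This variable is also zero in the base point and, by~\eqref{eq:ray}, in the direction of its block. So the monomial contributes nothing to $Q_i$. If the monomial does not vanish at $\vec z^*$, then each of its variables has value at most $G_i\le G_j$ in $\vec z^*$. By~\eqref{eq:ray}, none of them has a non-zero entry in $\vec w_j$. So the contribution of the monomial does not involve~$t_j$.

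\smallskip
\emph{Condition (C3).} For $i\le s$ we have $G_i<k^{G_i}<k^T\le M$. Both relations in~\eqref{eq:approx} are then equalities, and $r_i=k^{g_i}$.

\smallskip
\emph{Condition (C4).} Let $i>s$. If $g_i=G_i$, then $r_i\le k^{g_i}$ because $\vec a_i\le\vec z_i^*$. Otherwise $g_i\ge M$ by~\eqref{eq:approx}, and~\eqref{eq:growth} gives $r_i\le BM<k^M\le k^{g_i}$. In either case, both $g_i$ and $G_i$ are at least $T\ge\log(H\lambda_i)$. By~\eqref{eq:euler}, the sequence $k^T,k^{T+1},\dots$ has period $\lambda_{i-1}$ modulo $H\lambda_i$. As $H\lambda_i$ and $\lambda_{i-1}$ both divide $M$, we obtain from~\eqref{eq:approx} that
\[
 r_i\equiv k^{G_i}\equiv k^{g_i}\equiv k^{g_i+\lambda_{i-1}}\pmod{H\lambda_i}.
\]
Finally, $h_i$ divides $H$.
\end{proof}

\section{Complexity analysis}\label{sec:complexity}

\begin{proposition}\label{prop:np}
Solvability of decoupled systems is in \np, with $k$ and all other numbers given in binary.
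\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to guess and verify a certificate whose numbers are at most $k^TB^3$. These numbers have polynomially many bits, since $T$ and $\log B$ are in $O(m^2n\log((n+1)\alpha))$.

The value of $Q_i$ at a $0$--$1$ vector, and in particular $g_i$, is obtained in polynomial time by evaluating $P_i$. Since $Q_i$ has non-negative coefficients, (C2) holds if and only if $Q_i(1,\dots,1)=Q_i(1,\dots,1,0,\dots,0)$, with $i-1$ ones on the right. To compare $r_i$ with $k^{g_i}$, multiply by $k$ repeatedly, stopping after $g_i$ steps or as soon as $r_i$ is exceeded. The congruences in (C4) are checked by repeated squaring, and (C1) is checked directly. The verifier never computes a totient or factors a number.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:logic}}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
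In non-deterministic polynomial time, we construct a decoupled system that is solvable for some choice of guesses if and only if the input is solvable over $\Z$. The theorem then follows from Proposition~\ref{prop:np}.

\medskip\noindent\textbf{Step 1: ordering the exponents.}
Add a new variable that stands for $0$, and guess an order of all the variables. After renaming, we look for a solution with $x_1\le\dots\le x_m$ and $x_e=0$, for a known index~$e$. Such integer tuples correspond bijectively to the tuples of \emph{gaps} $y_i=x_{i+1}-x_i\in\N$, $i\in[1,m-1]$, and each $x_i$ is plus or minus a sum of gaps.

Write $p_i$ for the rational number $k^{x_i}$. Then $p_e=1$, and $p_j/p_i\in\N$ for $i\le j$. Thus $p_1\Z$ contains $\Z$ and every $p_i$, and hence also the value of every term. This justifies the following rewritings, applied in order.
\begin{itemize}
 \item Replace each $(x_i\bmod k^{x_j})$ by a fresh variable $y\in p_1\N$. Add the constraints $y-p_j<0$ and $x_i-y-y'+y''=0$, with fresh variables $y',y''\in p_j\N$.
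 \item Replace each $\tau<0$ by $\tau+p_1\le0$. Then replace each $\tau\le0$ by $\tau+y=0$, with a fresh variable $y\in p_1\N$.
 \item Replace $k^{x_i}$ by $p_i$, the remaining occurrences of $x_i$ by its expression in the gaps, and each constant term $d$ by $d\cdot p_e$.
\end{itemize}
Let $\vec y=(y_1,\dots,y_N)$ list the gaps followed by the fresh variables. We are left with the system
\begin{equation}\label{eq:normal}
\begin{aligned}
 &A\vec y=\sum\nolimits_{i=1}^m p_i\vec f_i, &\qquad& y_t\in p_{\ell(t)}\N\quad\text{for } t\in[1,N],\\
 &p_e=1, && p_{i+1}=p_i\cdot k^{y_i}\quad\text{for } i\in[1,m-1]
\end{aligned}
\end{equation}
in the rational unknowns $\vec y$ and $p_1,\dots,p_m$. The matrix $A$ and the vectors $\vec f_i$ are integral, the indices $\ell(t)$ are known, and $\ell(t)=e$ for $t<m$.

\medskip\noindent\textbf{Step 2: cutting at the exponents.}
Let $C$ be the sum of the absolute values of all entries of $A,\vec f_1,\dots,\vec f_m$. Guess \emph{carries} $\vec c_2,\dots,\vec c_m$ with entries in $[-C,C]$, and put $\vec c_1=\vec c_{m+1}=\vec0$. The decoupled system has blocks $\vec z_i=(q_i,\vec u_i)$ for $i\in[1,m]$, where $\vec u_i=(u_{i,1},\dots,u_{i,N})$. The constraints of block $i$ are
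\begin{equation}\label{eq:blocks}
 A\vec u_i-\vec f_i=q_i\vec c_{i+1}-\vec c_i,\qquad
 u_{i,t}=0\ \text{ whenever } i<\ell(t),\qquad
 q_i=k^{P_i},
\end{equation}
where $P_m=0$ and
\[
 P_i=\sum\nolimits_{j=e}^m u_{j,i}\cdot q_e\,q_{e+1}\cdots q_{j-1}\qquad\text{for } i<m .
\]
As the carries are constants, this has the form~\eqref{eq:decoupled}, and its size is polynomial. We show that~\eqref{eq:normal} is solvable if and only if~\eqref{eq:blocks} is solvable for some guess. In both directions, the unknowns are related by
\begin{equation}\label{eq:link}
 p_e=1,\qquad p_{i+1}=p_i\,q_i\quad\text{for } i\in[1,m],\qquad \vec y=\sum\nolimits_{i=1}^m p_i\vec u_i ,
\end{equation}
where $p_{m+1}$ is auxiliary. Observe that~\eqref{eq:link} and the constraints $u_{i,t}=0$ together imply $P_i=y_i$ for $i<m$, because $\ell(i)=e$.

\smallskip
\emph{From~\eqref{eq:blocks} to~\eqref{eq:normal}.} All $q_i$ are positive integers, so~\eqref{eq:link} defines the $p_i$ and $\vec y$. The constraints $u_{i,t}=0$ give $y_t\in p_{\ell(t)}\N$, and the observation gives $p_{i+1}=p_i\cdot k^{y_i}$ for $i<m$. Multiplying the first equation of block $i$ by $p_i$ and summing over $i$, we get
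\[
 A\vec y-\sum\nolimits_{i=1}^m p_i\vec f_i=\sum\nolimits_{i=1}^m(p_{i+1}\vec c_{i+1}-p_i\vec c_i)=\vec 0 .
\]

\emph{From~\eqref{eq:normal} to~\eqref{eq:blocks}.} Put $q_i=k^{y_i}$ for $i<m$, and $q_m=1$. Write each natural number $y_t/p_1$ in the mixed radix $q_1,\dots,q_{m-1}$, with an unbounded top digit. This gives vectors $\vec u_i\in\N^N$ that satisfy~\eqref{eq:link} and
\begin{equation}\label{eq:digits}
 \sum\nolimits_{j<i}p_j\,u_{j,t}=(y_t\bmod p_i)<p_i\qquad\text{for all } i\in[1,m],\ t\in[1,N].
\end{equation}
Taking $i=\ell(t)$ shows that $u_{j,t}=0$ for $j<\ell(t)$. By the observation, $q_i=k^{P_i}$ for all $i$. For $i\in[1,m+1]$, define
\[
 \vec c_i=\sum_{j<i}\frac{p_j}{p_i}\,(A\vec u_j-\vec f_j)=-\sum_{j=i}^m\frac{p_j}{p_i}\,(A\vec u_j-\vec f_j).
\]
The two expressions agree by the first equation of~\eqref{eq:normal}. The second one shows that $\vec c_i$ is integral and that $\vec c_{m+1}=\vec0$. The first one shows that $\vec c_1=\vec0$ and, by~\eqref{eq:digits}, that the entries of $\vec c_2,\dots,\vec c_m$ lie in $[-C,C]$. Finally, $p_{i+1}\vec c_{i+1}-p_i\vec c_i=p_i(A\vec u_i-\vec f_i)$, and dividing by $p_i$ gives the first equation of~\eqref{eq:blocks}.
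\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logic}]
This deduction is routine and follows~\cite{CMS24}. Name every subterm by a fresh variable, and push negations to the atoms. A negated comparison is a strict inequality or a disjunction of two. Rewrite the remaining literals using the following equivalences over $\N$:
\begin{align*}
 \lnot V_2(x,y)&\iff x=0\ \lor\ \exists y'\,\big(V_2(x,y')\land(y<y'\lor y'<y)\big),\\
 V_2(x,y)&\iff\exists u\,\exists v\,\big(v=u+1\land y=2^u\land(x\bmod 2^u)=0\land(x\bmod2^v)>0\big).
\end{align*}
Guess one side of each disjunction, and require all variables to be non-negative. The result is a linear-exponential system of polynomial size, to which Theorem~\ref{thm:main} applies.
\end{proof}

\section{Future directions}

Lemma~\ref{lem:complete} preserves solvability, but not the value of an objective function. It would be interesting to know whether decoupled systems also lead to a shorter proof of the results on optimisation in~\cite{HMS25}.

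The reduction of Section~\ref{sec:wrap} relies on the powers $p_1,\dots,p_m$ forming a chain under divisibility. It therefore does not apply to systems that mix two coprime bases. For recent work on existential B\"uchi arithmetic in that setting, see~\cite{Nie26}.

\end{document}
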